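\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\To}{\rightrightarrows}
\newcommand{\menge}[2]{\big\{#1 \mid #2\big\}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\gra}{\operatorname{gra}}
\newcommand{\inte}{\operatorname{int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\sffamily A short proof of Yao's sum theorem\\
for maximal monotone operators of type (FPV)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
In a nonreflexive Banach space, known sum theorems for maximal monotone
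operators supplement Rockafellar's constraint qualification with further
hypotheses. Yao showed that $A+B$ is maximal monotone when
$\dom A\cap\inte\dom B\neq\varnothing$, the operator
$A+N_{\overline{\dom B}}$ is of type (FPV), and
$\dom A\cap\overline{\dom B}\subseteq\dom B$.

We give a short proof that relies only on the local boundedness of monotone
operators and the Hahn--Banach theorem. The (FPV) property is applied once, on
a truncated cone where $B$ can be replaced by a single linear functional.
\end{abstract}

\section{Introduction}

Let $X$ be a real Banach space, $X^*$ its dual, and $\scal{\cdot}{\cdot}$ the
pairing between them. An operator $A\colon X\To X^*$ has \emph{graph}
$\gra A=\menge{(x,x^*)}{x^*\in Ax}$ and \emph{domain}
$\dom A=\menge{x}{Ax\neq\varnothing}$. A pair $(z,z^*)$ is
\emph{monotonically related} to a set $G\subseteq X\times X^*$ if
\[
\scal{x-z}{x^*-z^*}\geq0,\quad\forall (x,x^*)\in G.
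\]
The operator $A$ is \emph{monotone} if each point of $\gra A$ is monotonically
related to $\gra A$, and \emph{maximal monotone} if, in addition, no other
point is. A maximal monotone $A$ is \emph{of type (FPV)} if, whenever
$U\subseteq X$ is open, convex and meets $\dom A$, each point of $U\times X^*$
that is monotonically related to $\gra A\cap(U\times X^*)$ lies in $\gra A$.
We write $\inte C$ and $\overline C$ for the norm interior and closure of
$C\subseteq X$. The \emph{normal cone operator} $N_C$ is empty off $C$, and
$N_C(x)=\menge{x^*}{\scal{c-x}{x^*}\leq0,\ \forall c\in C}$ for $x\in C$.
It is monotone for every set $C$.

Rockafellar \cite{Rock70} proved that, in a reflexive space, the sum of two
maximal monotone operators $A,B$ with $\dom A\cap\inte\dom B\neq\varnothing$
is maximal monotone. Counterexamples in nonreflexive spaces appear in the
recent preprints of Yang \cite{Yang} and Bo\c{t} \cite{Bot}. On the positive
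side, Yao \cite[Theorem~3.4]{Yao11} obtained the conclusion in every Banach
space when $A+N_{\overline{\dom B}}$ is of type (FPV) and
$\dom A\cap\overline{\dom B}\subseteq\dom B$. This is Theorem~\ref{t:main}
below. Borwein and Yao \cite{BY} developed the method further, and Yao
\cite[Theorem~3.2]{Yao14} removed the inclusion between the domains. Voisei
\cite{Voi16} studied localized maximality in locally convex spaces. Verona and
Verona \cite{VV22} gave a ten-page treatment of the sum theorem which builds
on Yao's ideas; we know it only from its abstract and make no detailed
comparison with it.

The arguments in \cite{Yao11,BY,Yao14} use a criterion of Voisei to reduce the
problem to an inequality for the Fitzpatrick function of $A+B$. They establish
this inequality by applying the (FPV) property on a sequence of shrinking
neighbourhoods of a segment, and again on a sequence of shrinking balls. The
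values of $B$ along the resulting sequences may be unbounded, which leads to
several cases and to weak* convergent subnets.

We keep the reduction, and also Yao's observation that
$A+B=(A+N_{\overline{\dom B}})+B$. The device of moving a point slightly
towards $\inte\dom B$ before invoking (FPV) is not ours either; see
\cite{Voi10,Yao11}. What appears to be new is the choice of the open set: a
truncated cone whose vertex is the point where the inequality is supposed to
fail. On this cone, monotonicity along rays bounds the contribution of $B$ by
one linear functional. No sequences, compactness arguments or case
distinctions are then needed, nor any information about the domains of
Fitzpatrick functions or the convexity of $\overline{\dom B}$.

Section~\ref{s:aux} states the two classical facts that we use and proves the
required case of Voisei's criterion. Section~\ref{s:main} contains the proof
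of Theorem~\ref{t:main}, followed by a supplement showing that the same cone
yields the stronger theorem of \cite{Yao14}.

\section{Auxiliary Results}\label{s:aux}

\begin{fact}[Local boundedness]\label{f:bdd}
\emph{(See \cite[Theorem~2.28]{Ph}.)}
If $B\colon X\To X^*$ is monotone and $x_0\in\inte\dom B$, then $B$ is bounded
on some open ball $V\subseteq\dom B$ centred at $x_0$. In particular, there is
$K\in\RR$ such that
\begin{equation}\label{e:K}
\scal{y}{y^*}<K,\quad\forall y\in V,\ \forall y^*\in By.
\end{equation}
\end{fact}

\begin{fact}[Separation]\label{f:sep}
\emph{(See \cite[Theorem~1.1.3]{Za}.)}
If $P,Q$ are disjoint nonempty convex subsets of a normed space and
$\inte Q\neq\varnothing$, then there is a nonzero continuous linear functional
$\ell$ with $\sup\ell(Q)\leq\inf\ell(P)$.
\end{fact}

The \emph{Fitzpatrick function} \cite{Fitz} of a monotone operator $A$ with
nonempty graph is
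\begin{align*}
F_A(z,z^*)&=\sup_{(a,a^*)\in\gra A}
 \big(\scal{z}{a^*}+\scal{a}{z^*}-\scal{a}{a^*}\big)\\
&=\scal{z}{z^*}-\inf_{(a,a^*)\in\gra A}\scal{a-z}{a^*-z^*}.
\end{align*}
By the first formula, $F_A$ is convex and
$F_{A+B}(x,a^*+b^*)\leq F_A(x,a^*)+F_B(x,b^*)$. By the second,
$F_A(z,z^*)\leq\scal{z}{z^*}$ exactly when $(z,z^*)$ is monotonically related
to $\gra A$.

Subtracting $(z,z^*)$ from $\gra A$ and $(z,0)$ from $\gra B$ translates both
$\gra(A+B)$ and the function $F_{A+B}-\scal{\cdot}{\cdot}$ by $-(z,z^*)$, and
preserves all the hypotheses below. So we may always move a point under
consideration to $(0,0)$.

The next result is a special case of Voisei's criterion
\cite[Theorem~3.4 and Corollary~5.6]{Voi08}; see also
\cite[Theorem~24.1(b)]{Si}. It is quoted without proof in
\cite{Yao11,BY,Yao14}. We prove it to keep the paper self-contained.

\begin{proposition}[Voisei]\label{p:crit}
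Let $A,B\colon X\To X^*$ be maximal monotone, with
$\dom A\cap\inte\dom B\neq\varnothing$ and $F_{A+B}\geq\scal{\cdot}{\cdot}$.
Then $A+B$ is maximal monotone.
\end{proposition}

\begin{proof}
The sum is monotone, so after a translation it suffices to show that
$F_{A+B}(0,0)\leq0$ implies $0\in A0+B0$. By convexity,
\[
tF_{A+B}(x,x^*)\geq F_{A+B}(tx,tx^*)\geq t^2\scal{x}{x^*},
\quad\forall t\in\left]0,1\right[.
\]
Dividing by $t$ and letting $t\downarrow0$ gives $F_{A+B}\geq0$. Hence the
convex subsets
\begin{align*}
P&=\menge{(x,r)}{F_A(x,a^*)\leq r\text{ for some }a^*\in X^*},\\
Q&=\menge{(x,r)}{F_B(x,b^*)<-r\text{ for some }b^*\in X^*}
\end{align*}
of $X\times\RR$ are disjoint. Note that $(a,r)\in P$ if $a^*\in Aa$ and
$r\geq\scal{a}{a^*}$, and that $(b,r)\in Q$ if $b^*\in Bb$ and
$r<-\scal{b}{b^*}$.

Take $x_0\in\dom A\cap\inte\dom B$ and $V,K$ as in Fact~\ref{f:bdd}. Then
$V\times\left]-\infty,-K\right[\subseteq Q$. By Fact~\ref{f:sep}, there are
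$(v^*,\beta)\neq(0,0)$ and $\gamma\in\RR$ such that $\scal{x}{v^*}+\beta r$ is
at least $\gamma$ on $P$ and at most $\gamma$ on $Q$. Since $(x_0,r)\in P$ for
large $r$, we have $\beta\geq0$. If $\beta=0$, then $v^*$ attains its maximum
over $V$ at $x_0$, so $v^*=0$, which is excluded. Thus we may take $\beta=1$,
and we obtain
\[
\scal{a}{a^*+v^*}\geq\gamma,\quad\forall(a,a^*)\in\gra A;\qquad
\scal{b}{b^*-v^*}\geq-\gamma,\quad\forall(b,b^*)\in\gra B.
\]
If $\gamma>0$, maximality puts $(0,-v^*)$ in $\gra A$, and at this point the
first inequality reads $0\geq\gamma$. In the same way, the second inequality
rules out $\gamma<0$. So $\gamma=0$, and maximality gives $-v^*\in A0$ and
$v^*\in B0$.
\end{proof}

\section{Main Result}\label{s:main}

The (FPV) property enters the proof of Theorem~\ref{t:main} only through the
following proposition.

\begin{proposition}\label{p:key}
Let $A\colon X\To X^*$ be of type (FPV) and let $B\colon X\To X^*$ be
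monotone, with $\dom A\cap\inte\dom B\neq\varnothing$ and
$\dom A\subseteq\dom B$. Then $F_{A+B}\geq\scal{\cdot}{\cdot}$.
\end{proposition}

\begin{proof}
Suppose that the inequality fails at some point, and translate this point to
$(0,0)$. Then there is $\varepsilon>0$ such that
\begin{equation}\label{e:gap}
\scal{x}{a^*+b^*}\geq\varepsilon
\quad\text{whenever $a^*\in Ax$ and $b^*\in Bx$.}
\end{equation}
Take $x_0\in\dom A\cap\inte\dom B$, $a_0^*\in Ax_0$, and $V,K$ as in
Fact~\ref{f:bdd}. By \eqref{e:gap}, $x_0\neq0$, so there is $w^*\in X^*$ with
$\scal{x_0}{w^*}>K$. Shrinking $V$, we may assume that $\scal{y}{w^*}>K$ for
all $y\in V$. The truncated cone
\[
U=\bigcup_{0<s<1}sV
\]
is bounded, open and convex, and it contains $tx_0$ for $0<t\leq1$ (for $t=1$
because $V$ is open). In particular, $U$ meets $\dom A$. By boundedness, there
is $L\geq0$ with $\scal{x-x_0}{a_0^*+w^*}\geq-L$ for all $x\in U$.

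Let $(x,a^*)\in\gra A$ with $x\in U$, say $x=sy$ where $0<s<1$ and $y\in V$.
Both $x$ and $y$ lie in $\dom B$; pick $b^*\in Bx$ and $y^*\in By$. Since
$y-x=(1-s)y$, the monotonicity of $B$ and \eqref{e:K} give
\[
\scal{y}{b^*}\leq\scal{y}{y^*}<K<\scal{y}{w^*}.
\]
Thus $\scal{x}{b^*}\leq\scal{x}{w^*}$, and \eqref{e:gap} yields
\begin{equation}\label{e:one}
\scal{x}{a^*+w^*}\geq\varepsilon.
\end{equation}
On the other hand, the monotonicity of $A$ gives
\begin{equation}\label{e:two}
\scal{x-x_0}{a^*+w^*}\geq\scal{x-x_0}{a_0^*+w^*}\geq-L.
\end{equation}

Fix $t\in\left]0,1\right[$ with $(1-t)\varepsilon>tL$. Adding $1-t$ times
\eqref{e:one} to $t$ times \eqref{e:two}, we get
\begin{equation}\label{e:strict}
\scal{x-tx_0}{a^*+w^*}>0,\quad\forall(x,a^*)\in\gra A\cap(U\times X^*).
\end{equation}
As $tx_0\in U$ and $A$ is of type (FPV), it follows that
$(tx_0,-w^*)\in\gra A$. Substituting this point into \eqref{e:strict} gives
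$0>0$, a contradiction.
\end{proof}

\begin{theorem}[Main Result; Yao]\label{t:main}
\emph{(See \cite[Theorem~3.4]{Yao11}.)}
Suppose that the maximal monotone operators $A,B\colon X\To X^*$ satisfy
$\dom A\cap\inte\dom B\neq\varnothing$ and
$\dom A\cap\overline{\dom B}\subseteq\dom B$, and that
$A+N_{\overline{\dom B}}$ is maximal monotone of type (FPV).
Then $A+B$ is maximal monotone.
\end{theorem}

\begin{proof}
Put $C=\overline{\dom B}$ and $T=A+N_C$. Since $0\in N_C(x)$ for $x\in C$, the
monotone operator $N_C+B$ extends $B$, and so equals $B$. Hence $A+B=T+B$.
The set $\dom T=\dom A\cap C$ meets $\inte\dom B$ and is contained in
$\dom B$. Apply Proposition~\ref{p:key} and then Proposition~\ref{p:crit} to
$T$ and $B$.
\end{proof}

\begin{corollary}[Yao]
If $A\colon X\To X^*$ is of type (FPV) and $B\colon X\To X^*$ is maximal
monotone with $\dom B=X$, then $A+B$ is maximal monotone.
\end{corollary}

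\begin{proof}
Here $A+N_{\overline{\dom B}}=A$, so Theorem~\ref{t:main} applies.
\end{proof}

The rest of this section is not needed for Theorem~\ref{t:main}. It shows how
to remove the inclusion between the domains. As in \cite{Yao14}, the idea is
that $B$ blows up near any point of $\overline{\dom B}\setminus\dom B$. We use
the Banach--Alaoglu theorem and two more standard results:
\begin{itemize}
\item[(a)] If $B$ is maximal monotone and $\inte\dom B\neq\varnothing$, then
$\overline{\dom B}$ is convex and its interior is $\inte\dom B$
(see \cite[Theorem~1]{Rock69}).
\item[(b)] If $A$ is of type (FPV), then $\overline{\dom A}$ is convex
(see \cite[Theorem~44.2]{Si}).
\end{itemize}

\begin{theorem}[Yao]\label{t:ext}
\emph{(See \cite[Theorem~3.2]{Yao14}.)}
Theorem~\ref{t:main} remains true without the hypothesis
$\dom A\cap\overline{\dom B}\subseteq\dom B$.
\end{theorem}

\begin{proof}
Replacing $A$ by $T$ as above, we may assume that $A$ is of type (FPV) and
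$\dom A\subseteq\overline{\dom B}$. By Proposition~\ref{p:crit}, it suffices
to refute \eqref{e:gap}. The proof of Proposition~\ref{p:key} does this once
we know that $U\cap\dom A\subseteq\dom B$. Keep the notation of that proof,
and suppose that $(p,p^*)\in\gra A$ with $p\in U\setminus\dom B$.

Let $x\to p$ with $(x,b^*)\in\gra B$. Then $\|b^*\|\to\infty$; otherwise a
weak* cluster point of a bounded sequence of such $b^*$ would lie in $Bp$, by
maximality. Choose $s\in\left]0,1\right[$ with $p/s\in V$. There are
$\delta,M>0$ such that, for all $x$ near $p$ and all $\|u\|\leq1$, the point
$y=x/s+\delta u$ lies in $V$ and
$\scal{y-x}{b^*}\leq\scal{y-x}{y^*}\leq M$ for $y^*\in By$. Taking the
supremum over $u$ gives
\[
(1/s-1)\scal{x}{b^*}+\delta\|b^*\|\leq M,
\]
so $\scal{x}{b^*}\to-\infty$. By \eqref{e:gap}, $\scal{x}{a^*}\to+\infty$ as
$x\to p$ with $(x,a^*)\in\gra A$ and $x\in\dom B$.

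Fix $\tau\in\left]0,1\right[$ with $q=\tau x_0\in V$. For such $(x,a^*)$, the
monotonicity of $A$ gives
\[
\scal{x-q}{a^*-p^*}\geq(1-\tau)\scal{x}{a^*-p^*}
+\tau\scal{x-x_0}{a_0^*-p^*}\to+\infty.
\]
So there is an open ball $W$ centred at $p$ such that the left side is
positive on $\gra A\cap(H\times X^*)$, where $H=W\cap\inte\dom B$. By (a), the
open set $H$ is convex, and for small $t>0$ it contains both $p_t=(1-t)p+tq$
and $(1-t)p+tx_0$. The latter point lies in $\overline{\dom A}$ by (b), so $H$
meets $\dom A$. For all $(x,a^*)\in\gra A\cap(H\times X^*)$,
\[
\scal{x-p_t}{a^*-p^*}
=(1-t)\scal{x-p}{a^*-p^*}+t\scal{x-q}{a^*-p^*}>0.
\]
This contradicts the (FPV) property exactly as \eqref{e:strict} did.
\end{proof}

\begin{remark}
In the proof of Proposition~\ref{p:key}, the set $U$ need not be a
neighbourhood of the point where the inequality fails, and $B$ need not be
bounded on $U$. The strict gap $\varepsilon$ lets us move from the vertex into
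$U$, and only the one-sided estimate $\scal{x}{b^*}\leq\scal{x}{w^*}$ is
required there. This is why the position of the point relative to
$\overline{\dom A}$ and $\overline{\dom B}$, which governs the case
distinctions in \cite{Yao11,BY,Yao14}, plays no part.
\end{remark}

\end{document}
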